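\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\one}{\mathbf{1}}

\title{The Bernoulli property for counter-twisting linked twist maps\\ via bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that the counter-twisting linked twist map of the torus, built from two linear shears of strength $\alpha$, has the Bernoulli property for every $\alpha>2$. This contains the theorem of Myers Hill, which covers $\alpha_0<\alpha<3$ with $\alpha_0\approx 2.1319$. Instead of following the growth of unstable manifolds, we show that invariant functions have bounded variation on the square where the shears overlap. The chain rule then gives $\alpha X\leq 2Y$ and $\alpha Y\leq 2X$ for their horizontal and vertical variations, so both vanish.
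\end{abstract}

\section{Introduction}
\label{sec:intro}

Linked twist maps (LTMs) compose two shears supported on overlapping annuli. They are among the most elementary non-uniformly hyperbolic systems and serve as models of mixing in laminar flows \cite{SOW06}.

We use the normalisation of \cite{MH23}. Fix $\alpha>1$ and give the torus coordinates $(x,y)$ modulo 1. Consider the annuli $P=\{0\leq y\leq 1/\alpha\}$ and $Q=\{0\leq x\leq 1/\alpha\}$, their union $R=P\cup Q$, and the closed square $S=P\cap Q$. Define $F,G:R\to R$ by
\[
F(x,y)=\begin{cases}(x+\alpha y,\,y) & \text{on } P,\\ (x,y) & \text{on } R\setminus P,\end{cases}
\qquad
G(x,y)=\begin{cases}(x,\,y-\alpha x) & \text{on } Q,\\ (x,y) & \text{on } R\setminus Q.\end{cases}
\]
The \emph{counter-twisting} LTM $H=G\circ F$ is a piecewise affine homeomorphism of $R$ preserving the area $\mu$.

The co-twisting case, in which $G$ is replaced by its inverse, was treated in \cite{BE80,Woj80}. For counter-twisting maps, Przytycki \cite{Prz83} proved the Bernoulli property when each shear wraps at least twice around its annulus and the shear strength exceeds roughly $4.15$. Pathak \cite{Pat23} allowed single twists and obtained ergodicity for strengths above roughly $3.47$. The closest result to ours is that of Myers Hill \cite{MH23}, who proved that $H$ is Bernoulli for $\alpha_0<\alpha<3$, where $\alpha_0\approx2.1319$. We prove the following.

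\begin{thm}
\label{thm:main}
For every $\alpha>2$, the map $H$ has the Bernoulli property with respect to normalised area on $R$.
\end{thm}

This range contains that of \cite{MH23} and confirms the expectation, recorded in \cite{Pat23}, that $H$ is ergodic for all $\alpha>2$. The number 2 cannot be lowered, since $H$ is not ergodic for $\alpha<2$ (see \cite{SOW06,MH23}).

The earlier proofs show that the images of a short unstable segment eventually cross the square $S$. The obstacle is that these images are repeatedly folded, so one must check in each configuration that some piece has grown. In \cite{MH23} this takes a description of the sets of constant return time, the invariant manifolds of a period four point, an induction near the accumulation points of the singularity set, and several numerically determined thresholds.

We follow invariant functions instead, and need none of these. The argument has two steps.
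\begin{enumerate}
\item The points of $S$ whose stable or unstable segment is shorter than $\varepsilon$ have area $O(\varepsilon)$. By the Hopf argument, a bounded function invariant under a power of $H$ therefore has bounded variation on $S$.
\item The chain rule for $F$ expresses $\alpha$ times a horizontal derivative as a difference of two vertical derivatives, and the chain rule for $G$ does the reverse. Finite variations can satisfy both of the resulting inequalities only if they vanish or $\alpha\leq2$.
\end{enumerate}

The ingredients of the first step are classical. Our cones are symmetric versions of those in \cite{Woj80,Prz83}. The construction of the segments and the local Hopf argument are adapted from the piecewise linear model of Liverani and Wojtkowski \cite[\S\S1--3]{LW95}. Sinai's method, presented there, goes on to prove a finer $o(\varepsilon)$ estimate, which the second step lets us avoid. Deducing regularity from a comparison of values at pairs of points is in the spirit of Haj\l asz \cite{Haj96}, and bounded variation has long been used to study invariant densities of expanding maps \cite{LY73}. We are not aware of an earlier use of the second step.

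Section \ref{sec:background} collects the standard results we need. Section \ref{sec:segments} constructs the segments, and sections \ref{sec:BV} and \ref{sec:variation} carry out the two steps. Theorem \ref{thm:main} is proved in section \ref{sec:proof}, and section \ref{sec:remarks} comments on general twists and on $\alpha=2$.

\section{Background results}
\label{sec:background}

From now on $\alpha>2$. Lengths and distances are measured in the maximum norm $\|\cdot\|$, and $C$ denotes constants depending only on $\alpha$. Functions are measurable and complex valued, and identities between them hold almost everywhere. We write $DF$ and $DG$ for the constant Jacobians of $F$ on $P$ and of $G$ on $Q$.

As in the earlier proofs, the passage to the Bernoulli property comes from Pesin theory for maps with singularities. The following is the piecewise affine case of the decomposition theorem of Katok and Strelcyn \cite{KS86}; see also the appendix of \cite{Prz83}, and \cite{CH96} for the step from the K-property to the Bernoulli property.

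\begin{thm}
\label{thm:KS}
Let $T$ be an area-preserving homeomorphism of $R$, affine on each of finitely many polygons covering $R$, whose Lyapunov exponents are non-zero almost everywhere. Up to a null set, $R$ is a disjoint union of at most countably many invariant sets of positive area. Each of these splits into some finite number $n$ of cyclically permuted pieces, on each of which $T^n$ is Bernoulli. In particular, if every power $T^p$, $p\geq1$, is ergodic, then $T$ is Bernoulli.
\end{thm}

The exponents of $H$ are non-zero almost everywhere by \cite{Woj80}; we recover this in section \ref{sec:segments}. Our task is thus to prove that every power of $H$ is ergodic.

The map $F$ rotates each horizontal circle in $P$, so every orbit is periodic or dense in its circle, and almost every orbit is dense. Hence the first return map $F_S$ to $S$ is an area-preserving bijection of $S$, and likewise $G_S$. Since $G$ is the identity on $P\setminus S$ and $F$ is the identity on $Q\setminus S$, an $H$-orbit starting in $S$ follows $F$ until it is back in $S$, then follows $G$ until it is back in $S$, and so on. For the same reasons, almost every $H$-orbit in $R$ visits $S$.

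Two symmetries, also used in \cite{MH23}, save us from repeating arguments. Both are checked by substitution.

\begin{fact}
\label{fact:sym}
The maps $I(x,y)=(y,x)$ and $J(x,y)=(y,1/\alpha-x)$ preserve $R$, $S$ and $\mu$, and satisfy
\[ I\circ H=H^{-1}\circ I,\qquad J\circ F=G\circ J,\qquad J\circ G=F\circ J. \]
\end{fact}

An integrable function $\varphi$ has \emph{bounded variation} on an open set if its distributional derivatives $\partial_x\varphi$, $\partial_y\varphi$ are finite measures there. We write $|\nu|$ for the total variation of a measure $\nu$, and $\nu\circ F$ for the measure $E\mapsto\nu(F(E))$. Only the following elementary properties are needed (see \cite[Chapter 3]{AFP00} for background).

\begin{fact}
\label{fact:BV}
\begin{enumerate}[(a)]
\item If $\varphi$ is integrable on the torus and $\int|\varphi(z+h)-\varphi(z)|\,d\mu(z)=O(\|h\|)$ as $h\to0$, then $\varphi$ has bounded variation.
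\item In the interior of $P$, composition with $F^{\pm1}$ preserves bounded variation, and
\[ \partial_x(\varphi\circ F)=(\partial_x\varphi)\circ F,\qquad \partial_y(\varphi\circ F)=(\partial_y\varphi+\alpha\,\partial_x\varphi)\circ F. \]
\item If $\varphi$ has locally bounded variation, then $|\partial_y\varphi|$ gives no mass to any vertical line.
\end{enumerate}
\end{fact}

For (a), take weak limits of difference quotients. Part (b) is the chain rule for an area-preserving affine map. For (c), test $\partial_y\varphi$ against $\psi(x,y)\chi((x-x_0)/\varepsilon)$, where $\psi$ is a test function and $\chi$ is a bump function with $\chi(0)=1$. The result is $-\int\varphi\,(\partial_y\psi)\,\chi((x-x_0)/\varepsilon)\,d\mu$, which tends to $0$ with $\varepsilon$.

\section{Stable and unstable segments}
\label{sec:segments}

Let $\lambda>1$ be given by $\lambda+1/\lambda=\alpha$.

\begin{lemma}
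\label{lemma:segments}
To each $z\in S$ we can assign a slope $\sigma(z)$ with $|\sigma(z)|\leq1/\lambda$ and a radius $r_s(z)\geq0$, with $r_s$ measurable, such that the \emph{stable segments}
\[ \gamma_s(z)=\{\,z+t\,(1,\sigma(z)) : |t|<r_s(z)\,\} \]
lie in $S$ and satisfy:
\begin{enumerate}[(a)]
\item The diameter of $H^n\gamma_s(z)$ tends to $0$ as $n\to\infty$.
\item Two stable segments which meet have the same slope.
\item $\mu\{z\in S: r_s(z)<\varepsilon\}\leq C\varepsilon$ for all $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $T_j=F$ for even $j$ and $T_j=G$ for odd $j$. Starting from $z_0=z$, let $z_{j+1}=T_j^{k_j}(z_j)$ be the first return of $z_j$ to $S$ under $T_j$. We call $(k_j)_{j\geq0}$ the \emph{itinerary} of $z$, and the points $T_j^i(z_j)$, $0\leq i<k_j$, its $j$th \emph{excursion}.

We first choose the slope. Let $\mathcal C_j$ be the cone $\{(a,b):|b|\leq|a|/\lambda\}$ for even $j$, and $\{(a,b):|a|\leq|b|/\lambda\}$ for odd $j$. For $(a,b)\in\mathcal C_1$ and $k\geq1$ we have $DF^{-k}(a,b)=(a-k\alpha b,\,b)$ and
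\[ |a-k\alpha b|\geq(\alpha-1/\lambda)|b|=\lambda|b|. \]
Together with the same calculation for $G$, this shows that the inverse of $A_j=DT_j^{k_j}$ maps $\mathcal C_{j+1}$ into $\mathcal C_j$, multiplying norms by at least $\lambda$. The closed cones $A_0^{-1}\cdots A_{j-1}^{-1}\mathcal C_j$ are therefore nested, and share a vector $v_0=(1,\sigma)$. Choose one such vector for each itinerary and set $v_{j+1}=A_jv_j$. Then $\|v_j\|\leq\lambda^{-j}$. For $0\leq i\leq k_j$ the vector $DT_j^iv_j$ is a convex combination of $v_j$ and $v_{j+1}$, so
\begin{equation}
\label{eq:contraction}
\|DT_j^iv_j\|\leq\lambda^{-j}\qquad(0\leq i\leq k_j).
\end{equation}

Next let $d_j(z)$ be the distance from the $j$th excursion to $\partial S$, and define
\[ r_s(z)=\inf_{j\geq0}\lambda^jd_j(z). \]
Suppose $|t|<r_s(z)$. By (\ref{eq:contraction}), displacing the point $T_j^i(z_j)$ of the $j$th excursion by $t\,DT_j^iv_j$ does not carry it to $\partial S$. Thus $z_j+tv_j\in S$ for every $j$, while
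\[ T_j^i(z_j+tv_j)=T_j^i(z_j)+t\,DT_j^iv_j \]
lies outside $S$ for $0<i<k_j$ and equals $z_{j+1}+tv_{j+1}$ for $i=k_j$. So all points of $\gamma_s(z)$ have the itinerary of $z$, which gives (b). During the $j$th excursion they stay within $\lambda^{-j}r_s(z)$ of the orbit of $z$, which gives (a).

For (c), note that distinct points of $S$ have disjoint $0$th excursions. In other words the sets $F^i\{z\in S:k_0(z)>i\}$, $i\geq0$, are disjoint. Since $F$ preserves area, $\mu\{d_0<\varepsilon\}$ is at most the area of the $\varepsilon$-neighbourhood of $\partial S$, so at most $C\varepsilon$. The same holds with $G$ in place of $F$, and $z\mapsto z_j$ preserves area, so $\mu\{d_j<\varepsilon\}\leq C\varepsilon$ for every $j$. Hence
\[ \mu\{r_s<\varepsilon\}\leq\sum_{j\geq0}\mu\{d_j<\lambda^{-j}\varepsilon\}\leq\frac{C\lambda}{\lambda-1}\,\varepsilon. \qedhere \]
\end{proof}

By Fact \ref{fact:sym}, the \emph{unstable segments} $\gamma_u(z)=I(\gamma_s(I(z)))$ have the same properties for $H^{-1}$, with the coordinates exchanged. Setting $r(z)=\min\{r_s(z),r_s(I(z))\}$, we have
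\begin{equation}
\label{eq:tail}
\mu\{z\in S:r(z)<\varepsilon\}\leq C\varepsilon.
\end{equation}

The proof also shows that $v_0$ has been contracted by a factor of at least $\lambda^{2m}$ at the $m$th return of $z$ to $S$ under $H$. Almost every orbit visits $S$ with positive frequency, so one Lyapunov exponent of $H$ is negative almost everywhere. The other is then positive, because $H$ preserves area.

\section{Invariant functions have bounded variation}
\label{sec:BV}

Throughout this section $f$ is a bounded function on $R$ with $f\circ H^p=f$ for some $p\geq1$. We regard $S$ as a square in the plane and put $M=2\lambda/(\lambda-1)$. The first lemma is the Hopf argument. The absolute continuity it needs is elementary here, because the segments are straight and do not cross.

\begin{lemma}
\label{lemma:Hopf}
For every square $B=\{z:\|z-z_*\|\leq\delta\}$, the function $f$ is almost everywhere constant on
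\[ E=\{z\in B\cap S: r(z)\geq3M\delta\}. \]
\end{lemma}

\begin{proof}
Take continuous functions $\varphi_m\to f$ in $L^1$. Their forward and backward Birkhoff averages under $H^p$ also converge to $f$ in $L^1$, hence almost everywhere along a subsequence. By Lemma \ref{lemma:segments}(a), the forward averages are constant along stable segments and the backward averages along unstable segments. So there is a null set $N$ such that $f$ takes the same value at any two points outside $N$ on a common stable or unstable segment. Remove $N$ from $E$, and move the origin to $z_*$.

For $z\in E$, the segments $\gamma_s(z)$ and $\gamma_u(z)$ contain graphs
\[ y=\xi+\sigma x\quad(|x|\leq2M\delta)\qquad\text{and}\qquad x=\eta+\tau y\quad(|y|\leq2M\delta) \]
respectively, with $|\sigma|,|\tau|\leq1/\lambda$ and $|\xi|,|\eta|\leq2\delta$. Any stable graph meets any unstable graph. Indeed, the point $w$ where their lines cross satisfies $\|w\|\leq2\delta+\|w\|/\lambda$, that is, $\|w\|\leq M\delta$.

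By Lemma \ref{lemma:segments}(b), two stable graphs either coincide or are disjoint. Hence $\sigma$ is a function of the intercept $\xi$, and $2M\delta\,|\sigma(\xi)-\sigma(\xi')|\leq|\xi-\xi'|$. Over $|x|\leq M\delta$, the vertical gap between two stable graphs therefore lies between $\frac12|\xi-\xi'|$ and $\frac32|\xi-\xi'|$, so the map
\[ (x,\xi)\mapsto(x,\,\xi+\sigma(\xi)x) \]
is bi-Lipschitz there. The same holds for the unstable graphs. As Lipschitz maps between subsets of the plane take null sets to null sets, we obtain:
\begin{enumerate}[(i)]
\item The points of $E$ whose intercept $\xi$ (or $\eta$) lies in a given null subset of $\mathbb R$ form a null set.
\item The pairs $(\xi,\eta)$ whose crossing point $w$ lies in $N$ form a null set, since $w\mapsto(\xi,\eta)$ is Lipschitz.
\end{enumerate}

We may assume that $E$ is not null. By (i), the intercepts $\eta$ which occur do not form a null set. By (ii) and Fubini's theorem, there is then a point $z'\in E$ whose unstable graph meets $N$ on the stable graphs of only a null set of intercepts $\xi$. By (i) again, for almost every $z\in E$ the segments $\gamma_s(z)$ and $\gamma_u(z')$ meet at a point $w\notin N$. Thus $f(z)=f(w)=f(z')$.
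\end{proof}

\begin{lemma}
\label{lemma:BV}
The function $f\one_S$, equal to $f$ on $S$ and to zero elsewhere, has bounded variation on the torus.
\end{lemma}

\begin{proof}
Let $h\neq0$ be small and put $\delta=\|h\|$. Any two points $z$, $z+h$ of $S$ lie in a common square of radius $\delta$ with rational centre. Apply Lemma \ref{lemma:Hopf} to these countably many squares. For almost every $z$ in the torus, it shows that $f\one_S$ takes the same value at $z$ and $z+h$, unless one of these points lies in $\{r<3M\delta\}$ or within $\delta$ of $\partial S$. By (\ref{eq:tail}) the exceptional $z$ have area at most $C\delta$, so
\[ \int\big|(f\one_S)(z+h)-(f\one_S)(z)\big|\,d\mu(z)\leq C\,\|f\|_\infty\|h\|. \]
Fact \ref{fact:BV}(a) now applies.
\end{proof}

\section{Variation lemma}
\label{sec:variation}

Write $S^\circ$ and $P^\circ$ for the interiors of $S$ and $P$. The \emph{horizontal} and \emph{vertical variations} of a function $\varphi$ of bounded variation on $S^\circ$ are
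\[ V_x(\varphi)=|\partial_x\varphi|(S^\circ),\qquad V_y(\varphi)=|\partial_y\varphi|(S^\circ). \]
The next lemma concerns the single shear $F$.

\begin{lemma}
\label{lemma:variation}
Let $f,g$ be functions on $P$ such that $f\one_S$ and $g\one_S$ have bounded variation on the torus. Suppose that, for some $\omega$ with $|\omega|=1$,
\[ g\circ F=\omega f\ \text{ on }P\qquad\text{and}\qquad g=f\ \text{ on }P\setminus S. \]
Then
\[ \alpha\max\{V_x(f),V_x(g)\}\leq V_y(f)+V_y(g). \]
\end{lemma}

\begin{proof}
We first check that $f$ and $g$ have locally bounded variation on the open $F$-invariant set
\[ U=\bigcup_{i\in\mathbb Z}F^{-i}(S^\circ)\subset P^\circ. \]
The function $g\circ F-\omega g=\omega(f-g)\one_S$ has bounded variation on $P^\circ$. Composing with powers of $F$ and telescoping, so does $g\circ F^i-\omega^ig$ for every $i\in\mathbb Z$. Since $g\circ F^i$ has bounded variation on $F^{-i}(S^\circ)$, so does $g$, and hence so does $f=g+(f-g)\one_S$.

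The derivatives of $f$ and $g$ are thus locally finite measures on $U$. They agree on the open set $U\setminus S$, and by Fact \ref{fact:BV}(b)
\[ \omega\,\partial_xf=(\partial_xg)\circ F,\qquad \omega\,\partial_yf=(\partial_yg+\alpha\,\partial_xg)\circ F. \]
Let $E_k$ be the Borel set of points of $S\cap U$ with first return time $k$ to $S$ under $F$. For $0<i<k$ the set $F^i(E_k)$ lies in $U\setminus S$, where the derivatives of $g$ may be replaced by those of $f$. Applying the two identities $k$ times therefore gives
\[ \omega^k\,\partial_xf=(\partial_xg)\circ F^k,\qquad \omega^k\,\partial_yf=(\partial_yg+k\alpha\,\partial_xg)\circ F^k\qquad\text{on }E_k. \]
Taking total variations and using $k\geq1$,
\[ \alpha\,|\partial_xf|(E_k)=\alpha\,|\partial_xg|(F^kE_k)\leq|\partial_yf|(E_k)+|\partial_yg|(F^kE_k). \]
As $F_S$ is a bijection of $S\cap U$, the sets $E_k$ partition $S\cap U$, and so do the sets $F^kE_k$. Summing over $k$,
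\[ \alpha\,|\partial_xf|(S\cap U)=\alpha\,|\partial_xg|(S\cap U)\leq|\partial_yf|(S\cap U)+|\partial_yg|(S\cap U). \]
Finally, $S\cap U$ consists of $S^\circ$ and parts of the two vertical sides of $S$. By Fact \ref{fact:BV}(c) these sides contribute nothing to the right-hand side, and discarding them from the other two terms gives the lemma.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:KS} it suffices to show that, for each $p\geq1$, every bounded $H^p$-invariant function $\varphi$ is constant. Such a function is the sum, over the $p$th roots of unity $\omega$, of the functions $f=\frac1p\sum_{j=0}^{p-1}\omega^{-j}\varphi\circ H^j$. Each of these is bounded and satisfies $f\circ H=\omega f$. We show that any such $f$ is constant.

Put $g=f\circ G$, so that
\begin{equation}
\label{eq:pair}
g\circ F=\omega f,\qquad f\circ G=g.
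\end{equation}
By Fact \ref{fact:sym}, the pair $(g\circ J,\ \omega f\circ J)$ satisfies (\ref{eq:pair}) as well. The first member of any pair satisfying (\ref{eq:pair}) is $H^p$-invariant, so Lemma \ref{lemma:BV} applies to $f$ and to $g\circ J$. Hence $f\one_S$ and $g\one_S$ have bounded variation, and
\[ X=\max\{V_x(f),V_x(g)\},\qquad Y=\max\{V_y(f),V_y(g)\} \]
are finite. Since $G$ is the identity on $P\setminus S$, the two members of each pair agree there, and Lemma \ref{lemma:variation} applies to both pairs. The quarter turn $J$ exchanges $V_x$ and $V_y$, so we obtain
\[ \alpha X\leq2Y\qquad\text{and}\qquad\alpha Y\leq2X. \]
As $\alpha>2$, this forces $X=Y=0$. Thus $f$ and $g$ are equal on $S$ to constants $c$ and $c'$ respectively.

Points of $S$ near the middle of its bottom side stay in $S$ under $F$, and points near the middle of its left side stay in $S$ under $G$. So (\ref{eq:pair}) gives $c'=\omega c$ and $c'=c$, whence $(f-c)\circ H=\omega(f-c)$. The function $f-c$ vanishes on $S$, and almost every orbit visits $S$. Therefore $f=c$ on $R$.
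\end{proof}

\section{Final remarks}
\label{sec:remarks}

The proof applies without essential change to the general linear LTMs of \cite{Prz83,Pat23}. There the annuli have arbitrary widths, and the shears have slopes $\alpha$, $\beta$ and wrap any non-zero number of times. Rescaling one coordinate makes $|\alpha|=|\beta|$. The signs of the slopes play no part in our four lemmas, and the dimensions of $S$ and of the torus affect only the constants. The symmetries $I$ and $J$ served only to transfer statements to $H^{-1}$ and $F\circ G$. After exchanging the coordinates, each of these is again a map of the general form, so the lemmas apply to it directly. The Bernoulli property therefore holds whenever $|\alpha\beta|>4$.

We do not treat the critical value $\alpha=2$. There $\lambda=1$, so the series in Lemma \ref{lemma:segments} diverges, and the two final inequalities no longer force $X=Y=0$. Nor does the argument give a rate of mixing, for which growth estimates of the kind proved in \cite{MH23} remain the natural starting point.

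\end{document}
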